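\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\CC{\mathcal{C}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states beyond the finite-state case]{Equilibrium states for self-similar\\ actions of groupoids on graphs\\ beyond the finite-state case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
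We study the KMS states on the Toeplitz and Cuntz-Pimsner algebras of an arbitrary self-similar action of a groupoid on an arbitrary finite graph. At every inverse temperature we decompose the KMS simplex into a simplex of traces and the critical simplices of certain components of the graph, and we decide when a critical simplex is a point. Laca, Raeburn, Ramagge and Whittaker proved that it is a point for faithful finite-state actions on strongly connected graphs. We show that this fails without the finite-state hypothesis, answering a question of Brownlowe, Larsen, Ramagge and Stammeier. We compute the critical simplex for all actions of Katsura type on strongly connected graphs, and find a faithful action of $\Z$ on three letters for which it is the Poulsen simplex. For every $n$ we construct a finitely generated faithful self-similar group with exactly $n$ extreme KMS states. We also realise the trace simplex of every countable group of automorphisms of a regular rooted tree as the critical simplex of a faithful action.
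\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a self-similar action of a groupoid $G$ on a finite directed graph $E$, an element $g$ moves the first edge of a path and leaves the rest to another element, called a restriction of $g$:
\[
g\cdot(e\mu)=(g\cdot e)(g|_e\cdot\mu).
\]
When $E$ has one vertex, these are the self-similar groups whose Cuntz-Pimsner algebras were studied by Nekrashevych \cite{nek}. The general notion is due to Laca, Raeburn, Ramagge and Whittaker \cite{lrrw2}, who built on work of Exel and Pardo \cite{ep}. It gives a Toeplitz algebra $\TT(G,E)$ and a Cuntz-Pimsner algebra $\OO(G,E)$, each with a dynamics lifted from the gauge action.

Let $\rho(B)$ be the spectral radius of the vertex matrix of $E$. The KMS$_\beta$ states of $\TT(G,E)$ for $\beta>\ln\rho(B)$ are parametrised by traces on $C^*(G)$ \cite[Theorem~6.1]{lrrw2}. At $\beta=\ln\rho(B)$ there is a unique KMS state, provided that $E$ is strongly connected, the action is faithful, and the action is \emph{finite-state}, meaning that each element has only finitely many restrictions \cite[Theorem~8.3]{lrrw2}. This extends a theorem for groups from \cite{lrrw1}.

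The finite-state hypothesis recurs in later work \cite{cs,ly,abrw,ms}. For faithful actions of groups, Brownlowe, Larsen, Ramagge and Stammeier \cite{blrs} weakened it to the condition that the boundary of every fixed-point set has Bernoulli measure zero. Neshveyev and Stammeier \cite{ns} proved that this condition is also necessary for uniqueness, and Yoshida \cite{yos} proved a related zero-one law. Two matters were left open. The introduction to \cite{blrs} raises the question of whether a faithful action can violate the condition. The introduction to \cite{ns} singles out the problem of describing the KMS states when the uniqueness criterion fails. Neshveyev's theorem \cite{nes} identifies them with measurable fields of traces on isotropy groups, but does not say what those fields are. We know of no earlier faithful example with more than one critical KMS state.

Here we drop all three hypotheses. We find the KMS$_\beta$ simplex for every $\beta$ and every $(G,E)$ in terms of traces and the critical simplices of the components of $E$. We then show that uniqueness fails even for faithful actions of the infinite cyclic group. For the action on three letters given by
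\[
t\cdot 0w=0(t^8\cdot w),\qquad t\cdot 1w=2w,\qquad t\cdot 2w=1(t\cdot w),
\]
the KMS states of the Cuntz-Pimsner algebra correspond to the probability measures on the circle which are invariant under $z\mapsto z^2$. This is a case of a complete arithmetic classification for actions of Katsura type. We also show that every finite-dimensional simplex is the critical simplex of a finitely generated faithful self-similar group.

\subsection*{Outline}
After fixing conventions in \S\ref{sec:preamble}, we recall in \S\ref{sec:alg} how KMS states correspond to subinvariant traces. Theorem~\ref{phase} gives the phase diagram for an arbitrary graph. In \S\ref{sec:crit} we represent critical states by martingale limits, and extend the uniqueness criterion of \cite{blrs,ns} to groupoids. We compute the critical simplex for actions of Katsura type in Theorem~\ref{katsura}, and construct faithful actions with prescribed critical simplices in Theorems~\ref{finite} and~\ref{traces}. We do not determine exactly which Choquet simplices occur; see Remark~\ref{open}.

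\section{Preamble: Self-similar actions and their algebras}\label{sec:preamble}

Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph. A path $\mu=\mu_1\cdots\mu_k$ satisfies $s(\mu_i)=r(\mu_{i+1})$, and $vE^kw$ is the set of paths of length $k$ with range $v$ and source $w$. The vertex matrix is $B(v,w)=|vE^1w|$. We allow \emph{sources}, that is, vertices with $vE^1=\emptyset$.

Let $G$ be a discrete groupoid with unit space $E^0$ and domain and codomain maps $d,c$. A \emph{self-similar action} assigns to $g\in G$ and $e\in d(g)E^1$ an edge $g\cdot e\in c(g)E^1$ and an element $g|_e\in G$, with $d(g|_e)=s(e)$ and $c(g|_e)=s(g\cdot e)$, such that
\[
r(e)\cdot e=e,\quad r(e)|_e=s(e),\quad (hg)\cdot e=h\cdot(g\cdot e),\quad (hg)|_e=h|_{g\cdot e}\,g|_e.
\]
Both operations extend recursively to paths, starting from $g\cdot d(g)=c(g)$ and $g|_{d(g)}=g$. The action is \emph{faithful} if only the units $g$ fix every path in $d(g)E^*$. We do not assume this unless we say so. When $E$ has one vertex and edge set $X$, we write $(G,X)$ for $(G,E)$.

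We use the presentations of \cite[\S4]{lrrw2}. The algebra $\TT(G,E)$ is universal for a unitary representation $u$ of $G$ whose projections $p_v:=u_v$ sum to $1$, together with elements $\{s_e:e\in E^1\}$ satisfying
\[
s_e^*s_f=\delta_{e,f}\,p_{s(e)},\qquad
u_gs_e=\begin{cases}s_{g\cdot e}u_{g|_e}&\text{if $d(g)=r(e)$}\\0&\text{otherwise.}\end{cases}
\]
The elements $s_\mu u_gs_\nu^*$ with $s(\mu)=c(g)$ and $s(\nu)=d(g)$ span a dense subspace. The algebra $\OO(G,E)$ is the quotient by the gap projections $p_v-\sum_{e\in vE^1}s_es_e^*$ at the vertices $v$ which are not sources. The dynamics is given by $\sigma_t(u_g)=u_g$ and $\sigma_t(s_e)=e^{it}s_e$. As usual, KMS$_0$ states are $\sigma$-invariant tracial states.

Write $A=C^*(G)$. The Fock representation of $\TT(G,E)$ acts on the Hilbert $A$-module $\bigoplus_{\mu\in E^*}\mu\otimes p_{s(\mu)}A$ by $s_e(\mu\otimes a)=e\mu\otimes a$ and $u_g(\mu\otimes a)=g\cdot\mu\otimes u_{g|_\mu}a$, these being zero when undefined. Compression to the paths of length zero is a unital completely positive map $Q:\TT(G,E)\to A$ which fixes each $u_g$ and annihilates the other spanning elements. In particular, we may view $A$ as a subalgebra of $\TT(G,E)$.

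By a \emph{trace} we mean a positive tracial functional, and $T(A)$ is the simplex of tracial states. We identify traces on a group algebra with positive-definite class functions on the group.

\section{An algebraic characterisation of KMS states}\label{sec:alg}

For $a\in A$ we have $s_f^*as_e\in A$ and $as_e=\sum_fs_f(s_f^*as_e)$. So $\Phi(a):=\sum_es_e^*as_e$ defines a positive map on $A$, with
\[
\Phi(u_g)=\sum_{\{e\in d(g)E^1:\,g\cdot e=e\}}u_{g|_e}
\quad\text{and}\quad
\Phi(ab)=\sum_{e,f}(s_e^*as_f)(s_f^*bs_e).
\]
The second formula shows that $F\tau:=\tau\circ\Phi$ is a trace whenever $\tau$ is. The next result is a form of a theorem of Laca and Neshveyev \cite[\S2]{ln}. We include a proof because we allow all real $\beta$ and all graphs.

\begin{prop}\label{subinv}
Let $\beta\in\R$. Restriction to $A$ is an affine homeomorphism from the KMS$_\beta$ simplex of $\TT(G,E)$ onto $\{\tau\in T(A):F\tau\leq e^\beta\tau\}$. The state $\phi$ with restriction $\tau$ satisfies
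\begin{equation}\label{spanning}
\phi(s_\mu u_gs_\nu^*)=\delta_{\mu,\nu}\,e^{-\beta|\mu|}\tau(u_g).
\end{equation}
It factors through $\OO(G,E)$ if and only if the trace $\epsilon:=\tau-e^{-\beta}F\tau$ vanishes at $p_v$ whenever $v$ is not a source.
\end{prop}

\begin{proof}
Let $\phi$ be a KMS$_\beta$ state. Since $\sigma$ fixes $A$, the restriction $\tau$ is a trace. Invariance under $\sigma$ and the KMS condition give \eqref{spanning}. The projection $P=1-\sum_es_es_e^*$ commutes with $A$, so for $a\geq0$ in $A$ we have
\[
0\leq\phi(aP)=\tau(a)-e^{-\beta}\tau(\Phi(a))=\epsilon(a).
\]
In particular, $\phi$ takes the value $\epsilon(p_v)$ on the gap projection at $v$. A KMS state which vanishes on a projection $q$ vanishes on the ideal it generates, because $\phi(aqb)=\phi(qb\sigma_{i\beta}(a))$ for analytic $a$. This gives the last assertion.

Conversely, suppose that $\tau\in T(A)$ and $\epsilon\geq0$. Define positive functionals by
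\[
\phi_N(a)=\sum_{n<N}e^{-\beta n}\sum_{\lambda\in E^n}\epsilon\big(Q(s_\lambda^*as_\lambda)\big)+e^{-\beta N}\sum_{\lambda\in E^N}\tau\big(Q(s_\lambda^*as_\lambda)\big).
\]
For $a=s_\mu u_gs_\nu^*$, the sum $\sum_{\lambda\in E^n}Q(s_\lambda^*as_\lambda)$ is $\delta_{\mu,\nu}\Phi^{n-|\mu|}(u_g)$ if $n\geq|\mu|$, and is zero otherwise. So for $N\geq|\mu|$ the formula for $\phi_N(a)$ telescopes to the right-hand side of \eqref{spanning}. Thus the $\phi_N$ are states, and they converge to a $\sigma$-invariant state $\phi$ satisfying \eqref{spanning}.

Let $b=s_\mu u_gs_\nu^*$. Then \eqref{spanning} gives $\phi(s_eb)=e^{-\beta}\phi(bs_e)$. For $h\in G$, both $\phi(u_hb)$ and $\phi(bu_h)$ vanish unless $h\cdot\mu=\nu$, and in that case
\[
\phi(u_hb)=e^{-\beta|\mu|}\tau(u_{h|_\mu}u_g)=e^{-\beta|\mu|}\tau(u_gu_{h|_\mu})=\phi(bu_h).
\]
Taking adjoints handles $s_e^*$. The analytic elements $a$ with $\phi(ab)=\phi(b\sigma_{i\beta}(a))$ for all $b$ form an algebra, so $\phi$ is KMS$_\beta$. Restriction is therefore a continuous affine bijection between compact sets.
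\end{proof}

\section{KMS states at all inverse temperatures}\label{sec:phase}

Let $\preceq$ be the preorder on $E^0$ generated by the relations $r(e)\preceq s(e)$ for $e\in E^1$ and $c(g)\preceq d(g)$ for $g\in G$. We call its equivalence classes \emph{components}; they are unions of $G$-orbits. For a union $W$ of orbits, the projection $p_W=\sum_{v\in W}p_v$ is central in $A$, and $p_WA$ is the algebra $C^*(G_W)$ of the reduction of $G$ to $W$ \cite[Lemma~7.5]{lrrw2}. We identify traces on $C^*(G_W)$ with traces on $A$ supported on $W$, and write $\tau_W=\tau(p_W\,\cdot\,)$.

For a component $C$, let $E_C$ be the graph with vertices $C$ and edges $CE^1C$, and let $\rho_C$ be the spectral radius of its vertex matrix. The vertices $s(e)$ and $s(g\cdot e)$ lie in the same orbit, so $G_C$ acts self-similarly on $E_C$. This action can fail to be faithful even when that of $G$ is faithful.

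We say that $(G,E)$ is \emph{irreducible} if there is just one component and $\rho(B)>0$. Its \emph{critical simplex} is then
\[
K(G,E):=\{\tau\in T(A):F\tau=\rho(B)\tau\}.
\]
In general, we set
\begin{align*}
V_\beta&=\{v\in E^0:\rho_D<e^\beta\text{ for every component }D\preceq v\},\\
\CC_\beta&=\{C:\rho_C=e^\beta\text{ and }\rho_D<e^\beta\text{ for every component }D\prec C\}.
\end{align*}
The \emph{direct convex sum} $\bigoplus K_i$ of finitely many simplices of states consists of the tuples $(t_i\omega_i)$ with $\omega_i\in K_i$, $t_i\geq0$ and $\sum t_i=1$; empty summands are omitted.

\begin{thm}\label{phase}
Suppose that $(G,E)$ is a self-similar action on a finite graph, and that $\beta\in\R$.
\begin{enumerate}
\item For each trace $\epsilon$ on $C^*(G_{V_\beta})$, each $C\in\CC_\beta$ and each $\omega\in K(G_C,E_C)$, the limits
\[
L\epsilon:=\sum_{n=0}^\infty e^{-\beta n}F^n\epsilon\quad\text{and}\quad\widehat\omega:=\lim_{n\to\infty}e^{-\beta n}F^n\omega
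\]
exist in norm.
\item The restrictions to $A$ of the KMS$_\beta$ states of $\TT(G,E)$ are the states of the form
\begin{equation}\label{decomp}
\tau=L\epsilon+\sum_{C\in\CC_\beta}t_C\,\widehat{\omega_C},\qquad t_C\geq0,\ \omega_C\in K(G_C,E_C).
\end{equation}
Here $\epsilon$ and the $t_C\omega_C$ are determined by $\tau$. The KMS state factors through $\OO(G,E)$ if and only if $\epsilon$ is supported on sources.
\item The KMS$_\beta$ simplex of $\TT(G,E)$ is affinely homeomorphic to
\[
T\big(C^*(G_{V_\beta})\big)\oplus\bigoplus_{C\in\CC_\beta}K(G_C,E_C).
\]
If $E$ has no sources, that of $\OO(G,E)$ is affinely homeomorphic to $\bigoplus_{C\in\CC_\beta}K(G_C,E_C)$.
\end{enumerate}
\end{thm}

For $G=E^0$ this is the description of KMS states on reducible graphs due to an Huef, Laca, Raeburn and Sims \cite{hlrs}; see also \cite{kak}. We use the same Perron-Frobenius strategy, applied to the orbits rather than the vertices.

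For orbits $O,O'$ and $v\in O$, put $R(O,O')=|vE^1O'|$. This does not depend on $v$, because each $g$ maps $d(g)E^1O'$ bijectively onto $c(g)E^1O'$ (compare \cite[Lemma~8.5]{lrrw2}). The components correspond to the irreducible diagonal blocks $R_C$ of $R$. On vectors which are constant on orbits, $B$ acts as $R$ does. Applying powers of the two blocks to the constant vector shows that $\rho_C=\rho(R_C)$. For a trace $\tau$, the vector $m^\tau=(\tau(p_v))_v$ is constant on orbits, and $m^{F\tau}=Bm^\tau$.

\begin{proof}[Proof of Theorem~\ref{phase}]
Write $V=V_\beta$. This set is downward closed, so $F$ preserves the traces supported on $V$. The submatrix $B_V$ is block triangular and has spectral radius less than $e^\beta$. Since $\|F^n\epsilon\|=\|B_V^nm^\epsilon\|_1$, the series $L\epsilon$ converges, uniformly for bounded $\epsilon$. Thus $L$ is weak$^*$ continuous on bounded sets of traces, and $L$ inverts $1-e^{-\beta}F$ on the span of the traces supported on $V$.

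For $C\in\CC_\beta$ and $\omega\in K(G_C,E_C)$ we have $F\omega=e^\beta\omega+\eta$, where $\eta$ is a trace supported on $\{v:v\prec C\}\subset V$. By induction, $e^{-\beta n}F^n\omega=\omega+e^{-\beta}\sum_{k<n}e^{-\beta k}F^k\eta$. Hence
\begin{equation}\label{hat}
\widehat\omega=\omega+e^{-\beta}L\eta\quad\text{and}\quad F\widehat\omega=e^\beta\widehat\omega.
\end{equation}
This proves (1). It also shows that every $\tau$ of the form \eqref{decomp} satisfies $\tau-e^{-\beta}F\tau=\epsilon\geq0$ and $\tau_C=t_C\omega_C$.

Now let $\tau$ be any trace with $\epsilon:=\tau-e^{-\beta}F\tau\geq0$, and view $m=m^\tau$ as a vector indexed by orbits. Since $Rm\leq e^\beta m$, the support of $m$ is downward closed. Suppose that $D$ is a component in the support with $\rho_D\geq e^\beta$. Let $y$ be a strictly positive left eigenvector of $R_D$, and let $m'$ be $m$ with its entries in $D$ replaced by zero. Then
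\[
e^\beta\,y\cdot m_D\geq y\cdot(Rm)_D=\rho_D\,y\cdot m_D+y\cdot(Rm')_D.
\]
This forces $\rho_D=e^\beta$, $\epsilon(p_D)=0$ and $(Rm')_D=0$. The last equation says that no edge with range in $D$ has its source in the support of $m'$. So $D$ is maximal in the support of $m$. It follows that the support is contained in the union of $V$ and the members of $\CC_\beta$, and that $\epsilon$ is supported on $V$.

For $C\in\CC_\beta$, the same equations give $(F\tau_C)_C=(F\tau)_C=e^\beta\tau_C$. Thus $\tau_C$ is either zero or a multiple $t_C\omega_C$ of an element of $K(G_C,E_C)$. Write $F\tau_C=e^\beta\tau_C+\eta_C$. Substituting $\tau=\tau_V+\sum_C\tau_C$ into the definition of $\epsilon$ gives
\[
\tau_V-e^{-\beta}F\tau_V=\epsilon+e^{-\beta}\sum_C\eta_C.
\]
Applying $L$ and using \eqref{hat} gives \eqref{decomp}. Part (2) now follows from Proposition~\ref{subinv}.

It remains to normalise. We have $\|L\epsilon\|=\sum_Oz_O\,\epsilon(p_O)$ for constants $z_O\geq1$ indexed by the orbits in $V$. For $\omega\in K(G_C,E_C)$, the vector $m^\omega$ is the normalised Perron-Frobenius eigenvector of $R_C$, so $z_C:=\|\widehat\omega\|$ does not depend on $\omega$. Therefore
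\[
\Big(\epsilon,(t_C\omega_C)_C\Big)\longmapsto L\Big(\sum_Oz_O^{-1}\epsilon_O\Big)+\sum_Cz_C^{-1}t_C\,\widehat{\omega_C}
\]
is a continuous affine bijection from the direct convex sum onto the states in (2). This gives (3).
\end{proof}

In particular, KMS states below $\ln\rho(B)$ can exist when there is more than one component, so \cite[Proposition~5.1(1)]{lrrw2} should be read with a connectivity hypothesis.

\section{KMS states at the critical inverse temperature}\label{sec:crit}

By Theorem~\ref{phase}, it remains to understand irreducible actions. Suppose that $(G,E)$ is irreducible, and write $\rho=\rho(B)$. Then $E$ has no sources, every KMS state of $\OO(G,E)$ has inverse temperature $\ln\rho$, and these states form a copy of $K(G,E)$.

There is a unique probability vector $x$ which is constant on orbits and satisfies $Bx=\rho x$. It is strictly positive, and $m^\tau=x$ for all $\tau\in K(G,E)$. For an infinite path $\xi$, write $\xi(n)=\xi_1\cdots\xi_n$. Let $\PP_v$ be the Markov measure on $vE^\infty$ with
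\[
\PP_v\big(\xi(n)=\mu\big)=\rho^{-n}x_{s(\mu)}/x_v\quad\text{for $\mu\in vE^n$,}
\]
and let $\EE_v$ denote its expectation. When there is one vertex, $\PP$ is the uniform Bernoulli measure. For $g\in G$ we define subsets of $d(g)E^\infty$ by
\begin{align*}
\Fix(g)&=\{\xi:g\cdot\xi(n)=\xi(n)\text{ for all }n\},\\
\Triv(g)&=\{\xi\in\Fix(g):g|_{\xi(n)}\in E^0\text{ for some }n\},
\end{align*}
and $\Sing(g)=\Fix(g)\setminus\Triv(g)$. For a faithful action, $\Sing(g)$ is the boundary of $\Fix(g)$. We measure these sets with $\PP_{d(g)}$ and drop the subscript. For a trace $\tau$, we write $\tilde\tau(g)=\tau(u_g)/x_{d(g)}$.

\begin{thm}\label{unique}
Suppose that $(G,E)$ is irreducible. There are $\tau_{\min},\tau_{\max}\in K(G,E)$ with $\tilde\tau_{\min}(g)=\PP(\Triv(g))$ and $\tilde\tau_{\max}(g)=\PP(\Fix(g))$. The following are equivalent:
\begin{enumerate}
\item $\OO(G,E)$ has exactly one KMS state;
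\item $\PP(\Sing(g))=0$ for every $g\in G$;
\item $\sup_{\mu\in d(g)E^*}\PP(\Sing(g|_\mu))<1$ for every $g\in G$.
\end{enumerate}
\end{thm}

For groups, the equivalence of (1) and (2) is in \cite{blrs,ns}, and the idea behind (3) is in \cite{yos}. Our proof rests on a formula which remains useful when uniqueness fails. For another link between KMS states and Poisson boundaries, see \cite{izu}.

\begin{lemma}\label{martingale}
A tracial state $\tau$ belongs to $K(G,E)$ if and only if
\begin{equation}\label{harmonic}
\tilde\tau(g)=\sum_{\{e\in d(g)E^1:\,g\cdot e=e\}}\PP_{d(g)}(\xi_1=e)\,\tilde\tau(g|_e)\quad\text{for all $g\in G$.}
\end{equation}
In that case $\tilde\tau(g|_{\xi(n)})$ converges for almost every $\xi\in\Fix(g)$, and
\begin{equation}\label{integral}
\tilde\tau(g)=\int_{\Fix(g)}\lim_{n\to\infty}\tilde\tau(g|_{\xi(n)})\,d\PP(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{harmonic} restates $F\tau=\rho\tau$. It says that the sequence which equals $\tilde\tau(g|_{\xi(n)})$ when $g\cdot\xi(n)=\xi(n)$, and $0$ otherwise, is a martingale. Since $m^\tau=x$, we have $|\tilde\tau|\leq1$, so the martingale converges almost surely and in $L^1$.
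\end{proof}

By the Markov property, the convergence in Lemma~\ref{martingale} also applies to the tails of a random path. We use this without further comment.

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $\tilde\tau^0$ and $\tilde\tau^1$ be the indicator functions of $E^0$ and of $\{g:c(g)=d(g)\}$. They define states $\tau^0,\tau^1$ on $A$, namely convex combinations of vector states in the regular representation and in the representation on $\ell^2(E^0)$. Both are tracial because $x$ is constant on orbits.

The value of $\rho^{-n}F^n\tau^1$ at $u_g$ is $x_{d(g)}$ times the probability that $g$ fixes $\xi(n)$. For $\tau^0$ we require in addition that $g|_{\xi(n)}\in E^0$. So the two sequences of states converge to the asserted $\tau_{\max}$ and $\tau_{\min}$, and the limits are fixed by $\rho^{-1}F$.

It follows that (1) implies (2). If (2) holds, then \eqref{integral} gives $\tilde\tau(g)=\PP(\Triv(g))$ for every $\tau\in K(G,E)$, which is (1). Clearly (2) implies (3). Finally, the conditional probability of $\Sing(g)$ given $\xi(n)$ is either $0$ or $\PP(\Sing(g|_{\xi(n)}))$. By L\'evy's zero-one law it tends to $1$ almost everywhere on $\Sing(g)$. So (3) implies (2).
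\end{proof}

\begin{cor}\label{finitestate}
Suppose that $(G,E)$ is irreducible and finite-state. Then $K(G,E)$ is a point if and only if every $g$ which fixes all of $d(g)E^*$ has a restriction in $E^0$.
\end{cor}

\begin{proof}
Cylinder sets have positive measure. So $\PP(\Sing(h))=1$ precisely when $h$ fixes every path and has no restriction in $E^0$. The supremum in Theorem~\ref{unique}(3) is over a finite set.
\end{proof}

For faithful actions the condition is automatic, and we recover \cite[Theorem~8.3]{lrrw2} with irreducibility in place of strong connectivity.

\section{Computing KMS states for actions of Katsura type}\label{sec:katsura}

Suppose that $E$ is strongly connected with at least one edge, and that the group bundle $G=\Z\times E^0$ acts self-similarly on $E$. Let $n_e$ be the size of the orbit of the edge $e$. Restriction to $e$ is a homomorphism on the stabiliser, so there is $q_e\in\Q$ such that
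\[
k\cdot e=e\iff k\in n_e\Z,\qquad\text{and then }k|_e=q_ek.
\]
We put $q_\mu=\prod_iq_{\mu_i}$. Exel and Pardo \cite{ep} showed that Katsura's algebra \cite{kat} for a pair of finite integer matrices $(a_{ij})$, $(b_{ij})$ arises from such an action, with $q_e=b_{ij}/a_{ij}$ for $e\in iE^1j$. Their description of fixed paths \cite[\S18]{ep} is the starting point for what follows.

Suppose for the moment that every $q_e$ is nonzero, and fix a vertex $o$. Let $\Lambda\subset\Q^\times$ be the group generated by $\{q_\mu:\mu\in oE^*o\}$. Let $S$ be the finite set of primes $p$ for which the valuation $\ord_p$ is not identically zero on $\Lambda$, and let $\Z[1/S]$ be the ring obtained by inverting them. Choose $y$ with $yB=\rho y$ and $y\cdot x=1$, and define
\[
\chi_p=\sum_{e\in E^1}\rho^{-1}y_{r(e)}x_{s(e)}\ord_p(q_e).
\]
The coefficients are the stationary probabilities of the edges. So the ergodic theorem for Markov chains gives $n^{-1}\ord_p(q_{\xi(n)})\to\chi_p$ almost surely.

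\begin{thm}\label{katsura}
Suppose that $E$ is strongly connected and that $G=\Z\times E^0$ acts self-similarly on $E$.
\begin{enumerate}
\item If some $q_e$ is zero, or if none is and $\chi_p\leq0$ for some $p\in S$, then $\OO(G,E)$ has a unique KMS state.
\item Otherwise, the KMS simplex of $\OO(G,E)$ is affinely homeomorphic to the simplex of $\Lambda$-invariant probability measures on the compact dual of $\Z[1/S]$. In particular, it is not a point.
\end{enumerate}
\end{thm}

Almost every path $\xi$ uses every edge. We write $T_1<T_2<\cdots$ for the times $n\geq1$ at which $s(\xi(n))=o$. The segments between these times are independent and identically distributed. They have integrable length, and each first-return cycle at $o$ occurs with positive probability.

\begin{proof}[Proof of Theorem~\ref{katsura}\textnormal{(1)}]
If $q_e=0$, then a path in $\Fix(g)$ which uses $e$ lies in $\Triv(g)$. So every $\Sing(g)$ is null.

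In the other case, $\ord_p(q_{\xi(T_j)})$ is a random walk whose increments are integrable, have nonpositive mean, and are not almost surely zero. Such a walk is almost surely unbounded below (see \cite{dur}). If an integer $k\neq0$ fixes $\xi$, then $q_{\xi(n)}k\in\Z$ for all $n$. Hence $\Fix(g)$ is null for every non-unit $g$. In both cases Theorem~\ref{unique} applies.
\end{proof}

For part (2) we first rescale the groups. Choose paths $\mu_v\in vE^*o$ with $\mu_o=o$, put $\gamma_v=q_{\mu_v}$, and identify $(k,v)\in G$ with the element $\gamma_vk$ of $G_v:=\gamma_v\Z\subset\Q$. Put
\[
\alpha_e=\gamma_{r(e)}n_e\quad\text{and}\quad\lambda_e=q_e\gamma_{s(e)}/\gamma_{r(e)}.
\]
Then $z\in G_{r(e)}$ fixes $e$ if and only if $z\in\alpha_e\Z$, and in that case $z|_e=\lambda_ez$. For $\nu\in oE^*r(e)$, the number $\lambda_e$ is the ratio of the values of $q$ on the cycles $\nu e\mu_{s(e)}$ and $\nu\mu_{r(e)}$. So $\lambda_e\in\Lambda$. The products $\lambda_\mu=\prod_i\lambda_{\mu_i}$ agree with $q_\mu$ on cycles.

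The elements of $\Lambda$ are units of $\Z[1/S]$. Thus
\[
I:=\bigcap_{e\in E^1}\alpha_e\Z[1/S]
\]
is $\Lambda$-invariant. It is a nonzero principal fractional ideal, so it is $\Lambda$-equivariantly isomorphic to $\Z[1/S]$.

\begin{lemma}\label{survive}
Suppose that $\chi_p>0$ for all $p\in S$, and let $v\in E^0$. If $z\in G_v\setminus I$, then $\PP_v(\Fix(z))=0$. If $z\in I$, then for $\PP_v$-almost every $\xi$ and all large $n$, the number $\lambda_{\xi(n)}z$ belongs to $G_{s(\xi(n))}$ and fixes the path $\xi_{n+1}\xi_{n+2}\cdots$.
\end{lemma}

\begin{proof}
If $z$ fixes a path which uses $e$, then $\lambda z\in\alpha_e\Z$ for some $\lambda\in\Lambda$, so $z\in\alpha_e\Z[1/S]$. This gives the first assertion.

For the second, let $z\in I$. For $p\notin S$ we have $\ord_p(\lambda_{\xi(n)}z)=\ord_p(z)\geq\ord_p(\alpha_e)$ for all $e$. For $p\in S$ we have $\ord_p(\lambda_{\xi(n)})\to\infty$ almost surely. So $\lambda_{\xi(n)}z\in\bigcap_e\alpha_e\Z$ for all large $n$.
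\end{proof}

\begin{proof}[Proof of Theorem~\ref{katsura}\textnormal{(2)}]
By Bochner's theorem, the measures in question correspond to the $\Lambda$-invariant positive-definite functions $f$ on $I$ with $f(0)=1$. Extend such an $f$ by zero to $\Q$, and define
\begin{equation}\label{katformula}
\tilde\tau_f(z)=f(z)\,\PP_v(\Fix(z))\quad\text{for $z\in G_v$.}
\end{equation}
On each $G_v$ this is a product of positive-definite functions, so it defines a tracial state. It satisfies \eqref{harmonic} because $\tau_{\max}$ does and $f(\lambda_ez)=f(z)$. Thus $f\mapsto\tau_f$ is a continuous affine map into $K(G,E)$. By Lemma~\ref{survive}, each $z\in I$ has a multiple $\lambda_\mu z\in G_{s(\mu)}$ whose fixed set has positive measure. So $\tau_f$ determines $f(z)=f(\lambda_\mu z)$, and the map is injective.

For surjectivity, take $\tau\in K(G,E)$. Let $t_v$ be the restriction of $\tilde\tau$ to $G_v$, extended by zero to a positive-definite function on $\Q$. By Lemmas~\ref{martingale} and~\ref{survive}, for $z\in I$ the limit
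\[
W_z(\xi):=\lim_{n\to\infty}t_{s(\xi(n))}(\lambda_{\xi(n)}z)
\]
exists $\PP_v$-almost surely for every $v$. Put $f(z)=\EE_o(W_z)$. As a limit of averages of positive-definite functions, $f$ is positive definite on $I$, and $f(0)=1$. The strong Markov property gives
\begin{equation}\label{strongmarkov}
\EE_v\big(W_z\mid\xi(T_j)\big)=f(\lambda_{\xi(T_j)}z).
\end{equation}
Taking $v=o$ and $j=1$, we see that for fixed $z$ the function $\lambda\mapsto f(\lambda z)$ is harmonic for the random walk on $\Lambda$ whose steps are distributed as $\lambda_{\xi(T_1)}$. The support of this distribution generates $\Lambda$. The Choquet-Deny theorem \cite{cd} says that a bounded harmonic function on a countable abelian group is invariant under the subgroup generated by the steps. Hence $f$ is $\Lambda$-invariant.

The right-hand side of \eqref{strongmarkov} is therefore $f(z)$. Letting $j\to\infty$ shows that $W_z=f(z)$ almost surely. Now \eqref{integral} gives $\tilde\tau(z)=\tilde\tau_f(z)$ for $z\in G_v\cap I$, and both sides vanish for $z\in G_v\setminus I$. So $\tau=\tau_f$, and the map is a homeomorphism by compactness. Haar measure and the point mass at the identity are distinct invariant measures.
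\end{proof}

For an integer $b\neq0$, let $\Z=\langle t\rangle$ act on words in $X=\{0,1,2\}$ by
\begin{equation}\label{example}
t\cdot 0w=0(t^b\cdot w),\qquad t\cdot 1w=2w,\qquad t\cdot 2w=1(t\cdot w).
\end{equation}
This action is faithful, because $t^k$ fixes the word $1^n$ only if $2^n$ divides $k$.

\begin{cor}\label{poulsen}
For the action \eqref{example}, $\OO(\Z,X)$ has more than one KMS state if and only if $8$ divides $b$.
\begin{enumerate}
\item For $b=8$, the KMS states $\phi_\nu$ are parametrised by the probability measures $\nu$ on $\T$ invariant under $z\mapsto z^2$. For $k\neq0$,
\[
\phi_\nu(u_{t^k})=\big(1-\theta^{1+\ord_2(k)}\big)\int_\T z^k\,d\nu(z),
\]
where $\theta\approx0.81$ is the real root of $\theta^3+\theta^2+\theta=2$. They form the Poulsen simplex, and every metrisable Choquet simplex is affinely homeomorphic to a face of it.
\item For $b=24$, the KMS simplex is affinely homeomorphic to the simplex of probability measures on $\T$ invariant under both $z\mapsto z^2$ and $z\mapsto z^3$.
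\end{enumerate}
\end{cor}

\begin{proof}
We have $q_0=b$ and $q_1=q_2=1/2$. So $\Lambda=\langle2,b\rangle$, $\chi_2=(\ord_2(b)-2)/3$, and $\chi_p=\ord_p(b)/3>0$ for odd $p\in S$. This gives the first assertion. For $b=8$ and $b=24$ the group $\Lambda$ is generated by $S$, which is $\{2\}$ and $\{2,3\}$ respectively. Restriction then identifies the invariant positive-definite functions on $I=\Z[1/S]$ with those on $\Z$ which are invariant under multiplication by the primes in $S$.

For $b=8$, the valuation of the exponent of $t^k|_{\xi(n)}$ rises by $3$ with probability $1/3$ and falls by $1$ with probability $2/3$. The path is moved precisely when this walk reaches $-1$. The probability $\theta$ of ever falling by $1$ is the root in $(0,1)$ of $\theta=\frac23+\frac13\theta^4$. So $\PP(\Fix(t^k))=1-\theta^{1+\ord_2(k)}$, and the formula follows from \eqref{katformula}.

Ergodic measures are dense among the invariant measures for $z\mapsto z^2$ \cite{sig}. The Poulsen simplex is the only nontrivial metrisable simplex with dense extreme points, and it has the stated universal property \cite{los}.
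\end{proof}

\begin{remark}
An element with infinitely many restrictions has at least $n+1$ distinct restrictions to paths of length at most $n$. For $b=8$, the generator $t$ has at most $3n+2$, namely the identity and the $t^{2^j}$ with $j\leq3n$. So uniqueness can fail when the number of restrictions of a generator has the slowest possible order of unbounded growth.
\end{remark}

\section{Faithful actions with prescribed critical simplices}\label{sec:realise}

\begin{thm}\label{finite}
For every $n\geq1$ there is a faithful self-similar action $(G,X)$ of a finitely generated metabelian group such that $\OO(G,X)$ has exactly $n$ extreme KMS states.
\end{thm}

\begin{thm}\label{traces}
Suppose that $Z$ is a finite alphabet and that $\Gamma$ is a countable group of automorphisms of the rooted tree $Z^*$. There is a faithful self-similar action $(G,X)$ of a countable group, with $|X|=8|Z|$, such that the KMS simplex of $\OO(G,X)$ is affinely homeomorphic to $T(C^*(\Gamma))$.
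\end{thm}

In both constructions we arrange that the restrictions of an element forget where they started, but never settle in a finite set. The mechanism is that simple random walk is recurrent in one dimension and transient in three. By a \emph{reflected walk} we mean a sequence in $\N=\{0,1,2,\dots\}$ with $J_{m+1}=\max(J_m\pm1,0)$, where the signs are independent and fair.

\begin{lemma}\label{walk}
Almost surely, a reflected walk visits $0$ infinitely often, and two reflected walks driven by the same signs eventually agree. Almost surely, three independent reflected walks started at $0$ are simultaneously at $0$ only finitely often.
\end{lemma}

\begin{proof}
A reflected walk has the law of $|S_m+\frac12|-\frac12$, where $S_m$ is simple random walk on $\Z$. So it is recurrent, and $\PP(J_m=0)=O(m^{-1/2})$. Two walks with the same signs keep their order, and hence agree once the larger one reaches $0$. The last assertion follows from the Borel-Cantelli lemma, since $\sum m^{-3/2}<\infty$.
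\end{proof}

We begin the construction for Theorem~\ref{finite} in one dimension. Let $\Delta=\{-2,0,2\}$. Write each integer uniquely as $k=3D(k)+j(k)$ with $j(k)\in\Delta$, and note that $D(k)\equiv k\pmod2$. Let $Y=\Delta\sqcup\Delta'$, where $\Delta'$ consists of three further letters. For $h\in2\Z$ and $k\in\Z$, define
\begin{align*}
h\cdot y&=j(h+y),&h|_y&=D(h+y),&\psi_y(k)&=D(k-y)&&\text{for $y\in\Delta$,}\\
h\cdot y&=y,&h|_y&=3h,&\psi_y(k)&=3k&&\text{for $y\in\Delta'$.}
\end{align*}
The first two columns define a self-similar action of $2\Z$ on $Y$. The maps $\psi_y$ preserve parity. Put $\ell_y(k)=1$ if $y\in\Delta$ and $k\equiv y\pmod3$, and $\ell_y(k)=0$ otherwise. Since $h+y=h\cdot y+3h|_y$ for $y\in\Delta$, we have for every $y\in Y$
\begin{equation}\label{equivariance}
\psi_{h\cdot y}(k+h)=\psi_y(k)+h|_y\quad\text{and}\quad\ell_{h\cdot y}(k+h)=\ell_y(k).
\end{equation}
For a word $\mu=\mu_1\cdots\mu_m$, we write $\psi_\mu=\psi_{\mu_m}\circ\cdots\circ\psi_{\mu_1}$.

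\begin{lemma}\label{gaps}
Let $\eta\in Y^\infty$ be uniformly distributed, let $k,k'\in\Z$, and put $\delta_m=\psi_{\eta(m)}(k)-\psi_{\eta(m)}(k')$.
\begin{enumerate}
\item If $k-k'$ is even, then almost surely $\delta_m=0$ for large $m$.
\item If $|k-k'|=1$, then $|\delta_m|=3^{J_m}$, where $J_m$ is the reflected walk from $0$ which steps up at letters of $\Delta'$ and down at letters of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A letter of $\Delta'$ multiplies a gap $\delta$ by $3$. A letter of $\Delta$ replaces it by a gap $\delta'$ of the same parity with $|3\delta'-\delta|\leq4$, and $\delta'=\delta/3$ if $3$ divides $\delta$. In particular, $|\delta|=1$ implies $|\delta'|=1$. This gives (2).

If $\delta$ is even and $|\delta|\leq2\cdot3^i$, the same facts give $|\delta'|\leq2\cdot3^{\max(i-1,0)}$. So in case (1) we have $|\delta_m|\leq2\cdot3^{J_m}$ for a reflected walk with a suitable starting point. Hence $|\delta_m|\leq2$ infinitely often. Two points at distance $2$ are merged by the letter of $\Delta$ which is congruent modulo $3$ to one of them. So each such occasion leads to a merger with conditional probability at least $1/6$, and (1) follows.
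\end{proof}

Now we pass to three dimensions. Let $H=(2\Z)^3$ act coordinatewise on $Y^3$. Write $[k]$ for a point mass, and let $M$ be the subgroup of $(\Z/n)[\Z^3]$ generated by the \emph{boxes}
\[
([k_1]-[k_1'])\otimes([k_2]-[k_2'])\otimes([k_3]-[k_3']).
\]
The group $H$ acts on $M$ by translation. Every box is a signed sum of boxes with sides of length $1$, and up to sign these fall into eight $H$-orbits. So $\widetilde G:=M\rtimes H$ is finitely generated and metabelian.

For $y\in Y^3$, we extend $\psi_{y_1}\times\psi_{y_2}\times\psi_{y_3}$ linearly to $\psi_y:M\to M$. We extend $k\mapsto\prod_i\ell_{y_i}(k_i)$ linearly to $\ell_y:M\to\Z/n$. On the alphabet $X=Y^3\times\Z/n$, define
\[
(a,h)\cdot(y,z)=\big(h\cdot y,\,z+\ell_{h\cdot y}(a)\big),\qquad(a,h)|_{(y,z)}=\big(\psi_{h\cdot y}(a),\,h|_y\big).
\]
The product in $\widetilde G$ is $(a,h)(a',h')=(a+ha',h+h')$, and \eqref{equivariance} is exactly what makes these formulas a self-similar action. An element $a\in M$ fixes a path with $Y^3$-component $\eta$ if and only if $\ell_{\eta_{m+1}}(\psi_{\eta(m)}a)=0$ for all $m\geq0$.

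Let $\kappa(a)\in\Z/n$ be the sum of the coefficients of $a$ at the points of $(2\Z)^3$. The homomorphism $\kappa$ is invariant under $H$ and under each $\psi_y$. The box $a_0:=([0]-[1])^{\otimes3}$ has $\kappa(a_0)=1$.

\begin{lemma}\label{germs}
Let $\eta\in(Y^3)^\infty$ be uniformly distributed.
\begin{enumerate}
\item For $a\in M$, almost surely $\psi_{\eta(m)}a=\kappa(a)\psi_{\eta(m)}a_0$ for large $m$.
\item Almost surely $\ell_{\eta_{m+1}}(\psi_{\eta(m)}a_0)=0$ for large $m$.
\item If $g\in\widetilde G\setminus M$, then $\PP(\Fix(g))=0$.
\item If $a\in M$ and $\kappa(a)\neq0$, then $a$ moves some word.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (1) for a box. By Lemma~\ref{gaps}(1), we may replace each of its six coordinates by its residue in $\{0,1\}$ without changing $\psi_{\eta(m)}a$ for large $m$. This replaces $a$ by $\kappa(a)a_0$.

By Lemma~\ref{gaps}(2), $\psi_{\eta(m)}a_0$ is a box whose sides have lengths $3^{J_m}$ for three independent reflected walks. Each $\ell_y$ vanishes on a box which has a side divisible by $3$. So (2) follows from Lemma~\ref{walk}.

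For (3), write $g=(a,h)$ with $h_i\neq0$. Along a fixed path, the $3$-adic valuation of the $i$th coordinate of the restriction of $h$ rises by $1$ at letters of $\Delta'$ and falls by $1$ at letters of $\Delta$. It cannot become negative, since $h_i$ fixes a letter of $\Delta$ only if $3$ divides $h_i$. Simple random walk is almost surely unbounded below, so the fixed set is null.

For (4), use (1) to find $\mu$ with $\psi_\mu a=\kappa(a)\psi_\mu a_0$. After extending $\mu$ by letters of $\Delta^3$, we may assume that the box $\psi_\mu a_0$ has sides of length $1$. Choose $y\in\Delta^3$ congruent modulo $3$ to one of its corners. Then $\ell_y(\psi_\mu a)=\pm\kappa(a)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
For a positive-definite function $f$ on $\Z/n$ with $f(0)=1$, define
\[
\tau_f(g)=\begin{cases}f(\kappa(g))\,\PP(\Fix(g))&\text{if $g\in M$}\\0&\text{otherwise.}\end{cases}
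\]
Since $M$ is normal and $\kappa$ is $H$-invariant, the extension of $f\circ\kappa$ by zero is a trace on $\widetilde G$. Its product $\tau_f$ with $\tau_{\max}$ is therefore a trace. It satisfies \eqref{harmonic}, by Lemma~\ref{germs}(3) and the identity $\kappa\circ\psi_y=\kappa$. By Lemma~\ref{germs}(2), there is a word $\mu$ with $\PP(\Fix(\psi_\mu a_0))>0$. The values of $\tau_f$ on the multiples of $\psi_\mu a_0$ determine $f$. So $f\mapsto\tau_f$ is an affine injection into $K(\widetilde G,X)$.

Now take $\tau\in K(\widetilde G,X)$. By Lemmas~\ref{martingale} and~\ref{germs}(2), the limit
\[
W_z(\eta)=\lim_{m\to\infty}\tau(z\,\psi_{\eta(m)}a_0)
\]
exists almost surely for each $z\in\Z/n$. Applying Lemma~\ref{germs}(1) to $\psi_{\eta_1}a_0$ shows that $W_z$ is almost surely invariant under the shift. The Bernoulli shift is ergodic, so $W_z$ is almost surely a constant $f(z)$. The function $f$ is a limit of normalised positive-definite functions. Now \eqref{integral} and parts (1) and (3) of Lemma~\ref{germs} give $\tau=\tau_f$. Thus $K(\widetilde G,X)$ is a copy of the probability measures on the dual of $\Z/n$, and has exactly $n$ extreme points.

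Let $N$ be the kernel of the action. It is closed under restriction, so $G:=\widetilde G/N$ acts faithfully and self-similarly. The simplex $K(G,X)$ consists of those $\tau\in K(\widetilde G,X)$ which equal $1$ on $N$. By parts (3) and (4) of Lemma~\ref{germs}, we have $N\subset\ker\kappa$. So every $\tau_f$ equals $1$ on $N$, and $K(G,X)=K(\widetilde G,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{traces}]
Now let $Y=\{-1,1\}^3$ and $X=Y\times Z$. For $j\in\N^3$ and $y\in Y$, define $j\cdot y\in\N^3$ by $(j\cdot y)_i=\max(j_i+y_i,0)$, and extend this recursively to words.

For $\alpha\in\Aut Z^*$, define $\alpha^\dagger\in\Aut X^*$ recursively as follows. If $y=(1,1,1)$, it sends $(y,z)$ to $(y,\alpha\cdot z)$ with restriction $(\alpha|_z)^\dagger$. It fixes all other letters, with trivial restriction. For $\gamma\in\Gamma$, put $\gamma_0=\gamma^\dagger$. For $j\in\N^3\setminus\{0\}$, let $\gamma_j$ fix each letter $(y,z)$ with restriction $\gamma_{j\cdot y}$. Each map $\gamma\mapsto\gamma_j$ is a homomorphism, and it is injective because $0$ can be reached from $j$.

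Let $G\subset\Aut X^*$ be generated by the $\gamma_j$ and the $(\gamma|_w)^\dagger$ for $w\in Z^*$. This set of generators is closed under restriction. So $G$ is a countable, faithful, self-similar group. It does not change $Y$-coordinates.

Let $\eta\in Y^\infty$ be uniformly distributed, and put $J_m=0\cdot\eta(m)\in\N^3$. By Lemma~\ref{walk}, the following hold almost surely:
\begin{itemize}
\item[(a)] for each $j$, we have $j\cdot\eta(m)=J_m$ for large $m$;
\item[(b)] $J_m\neq0$ for large $m$;
\item[(c)] $\eta_m\neq(1,1,1)$ for infinitely many $m$.
\end{itemize}
We claim that for such $\eta$ and each $g\in G$ there is a unique $\theta_\eta(g)\in\Gamma$ with
\begin{equation}\label{theta}
g|_{(\eta(m),w)}=\theta_\eta(g)_{J_m}\quad\text{for all large $m$ and all $w\in Z^m$.}
\end{equation}
If $g=\gamma_j$ and the walk $j\cdot\eta(m)$ never visits $0$, then (a) gives $\theta_\eta(g)=\gamma$. For every other generator, (c) gives $\theta_\eta(g)=1$. Since $G$ preserves $Y$-coordinates, \eqref{theta} passes to products and inverses. This proves the claim, and shows that $\theta_\eta:G\to\Gamma$ is a homomorphism. By (a) again,
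\begin{equation}\label{cocycle}
\theta_{y\eta}(g)=\theta_\eta(g|_{(y,z)})\quad\text{for $(y,z)\in X$.}
\end{equation}

Let $\pi_\eta(g)$ be the Bernoulli measure of $\{\zeta\in Z^\infty:(\eta,\zeta)\in\Fix(g)\}$. This is the limit of the normalised permutation characters of $G$ on the sets $\{\eta(m)\}\times Z^m$, so it is a trace. For $f\in T(C^*(\Gamma))$, it follows that
\[
\tau_f(g):=\int f(\theta_\eta(g))\,\pi_\eta(g)\,d\eta
\]
defines a tracial state on $C^*(G)$. Conditioning on the first letter and using \eqref{cocycle} gives \eqref{harmonic}. So $f\mapsto\tau_f$ is an affine map into $K(G,X)$, and it is continuous by dominated convergence.

By (b), there is $j$ from which the walk avoids $0$ forever with probability $p>0$. Then $\tau_f(\gamma_j)$ is $pf(\gamma)$ plus a term which does not depend on $f$. So the map is injective.

Finally, take $\tau\in K(G,X)$. By (b), for large $m$ the element $\gamma_{J_m}$ fixes the rest of the path, and its restrictions are the later $\gamma_{J_l}$. So Lemma~\ref{martingale} shows that $\lim_m\tau(\gamma_{J_m})$ exists almost surely. By (a) this limit is shift-invariant, and hence is a constant $f(\gamma)$. As a pointwise limit of tracial states, $f$ belongs to $T(C^*(\Gamma))$. Equations \eqref{integral} and \eqref{theta} give $\tau=\tau_f$. Thus the map is a continuous affine bijection between compact sets.
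\end{proof}

\begin{remark}\label{open}
The critical simplices of faithful self-similar groups thus include every finite-dimensional simplex, the Poulsen simplex, and the trace simplex of every countable group of automorphisms of a regular rooted tree. Every metrisable Choquet simplex occurs as a face of one of them. We do not know whether every such simplex occurs as a whole critical simplex. Nor do we list the extreme points of $K(G,E)$ for a general action. By Corollary~\ref{poulsen}(2), doing so even for $G=\Z$ would include the problem of classifying the measures on the circle invariant under $z\mapsto z^2$ and $z\mapsto z^3$, which goes back to Furstenberg \cite{fur}.
\end{remark}

\end{document}
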